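\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$M\setminus L$ near $3$ via worst approximable rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima, Matheus, Moreira and Vieira exhibited Markov values $m_k$ decreasing to $3$ and proved that $m_1,\dots,m_4$ lie in four different gaps of the Lagrange spectrum. We give a short self-contained proof of their theorem.

The four searches through words in the original proof are replaced by one observation: a word with Markov value near $m_k$ determines a rational number with approximation constant at least $1/3$, and such numbers are rare. The argument also covers $m_5$.
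\end{abstract}

\maketitle

\section{Introduction}

The Lagrange spectrum $L$ is contained in the Markov spectrum $M$, and the two sets agree below $3$ by Markov's theorem. Their classical theory is presented in the book of Cusick and Flahive \cite{CF}.

The first points of $M\setminus L$ were found by Freiman \cite{Fr68}. Further ones are due to Flahive \cite{Fl77} and to Matheus and Moreira \cite{MM}, among others. Lima, Matheus, Moreira and Vieira \cite{LMMV} then introduced an explicit sequence $m_k\to3$ and showed that its first four terms are in $M\setminus L$.

These authors later proved that $M\setminus L$ is not closed \cite{LMMV2} and, with Erazo, that $\inf(M\setminus L)=3$ \cite{ELMMV}. Both results use other families of words, and \cite{ELMMV} describes the combinatorial obstacles that stopped the method of \cite{LMMV} at $k=4$.

The purpose of this note is to give a simpler proof of the main theorem of \cite{LMMV}. We first fix notation.

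\subsection{Some classical facts about continued fractions}

Unless stated otherwise, all digits are $1$ or $2$. We write $2_n$ for $n$ consecutive twos, $\overline{w}$ for the periodic repetition of a string $w$, and $w^T$ for its transpose. The letters $U,V,X,Y,Z$ denote one-sided infinite sequences, and $[0;Z]$ is the continued fraction with digits $Z$.

For a nonempty string $w$, the map $[0;Z]\mapsto[0;wZ]$ is a contraction. It is increasing if the length $|w|$ is even and decreasing otherwise. If $q$ is the denominator of $[0;w,2]$ and $\rho=[0;2w^T]$, then
\begin{equation}\label{e.diff}
\big|[0;w,2+t]-[0;w,2]\big|=\frac1{q^2\,|t^{-1}+\rho|}\qquad(0<|t|<1).
\end{equation}

The interval $[\frac{\sqrt3-1}2,\sqrt3-1]$ is mapped into itself by $z\mapsto\frac1{1+z}$ and $z\mapsto\frac1{2+z}$. So it contains every $[0;Z]$, and also $[0;w]$ whenever $w$ ends with $2$. Taking its images gives the following bounds:
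\begin{equation}\label{e.table}
\begin{array}{c|c@{\qquad}c|c}
Z&[0;Z]&Z&[0;Z]\\\hline
212\dots&(0.366,\,0.370)&2\dots&(0.366,\,0.423)\\
211\dots&(0.379,\,0.388)&11\dots&(0.577,\,0.634)\\
22\dots&(0.412,\,0.423)&12\dots&(0.702,\,0.733)
\end{array}
\end{equation}

\subsection{Markov and Lagrange spectra}

For a word $\theta=(a_n)_{n\in\mathbb Z}$ of positive integers, put
$$\lambda_i(\theta)=[a_i;a_{i+1},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(\theta)=\sup_i\lambda_i(\theta).$$
Then $M$ is the set of finite values of $m$, and $L$ is the closure of the set of its values on periodic words \cite{CF}. A word with $m(\theta)<3.5$ has only the digits $1$ and $2$. An asterisk marks a position, and $\lambda$ denotes the value of $\lambda_i$ there.

We need the classical link with quadratic forms \cite[Chapter 1]{CF}. If $\xi=[a_0;a_1,\dots]$ and $\xi'=[0;a_{-1},a_{-2},\dots]$, then
\begin{equation}\label{e.form}
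\inf_{(p,q)\in\mathbb Z^2\setminus\{0\}}|(p-q\xi)(p+q\xi')|=\frac{\lambda_0(\theta)}{m(\theta)}.
\end{equation}

\subsection{Statement of the main result}

For $k\geq1$, let
$$\omega_k=2_{2k}\,11\,2_{2k+1}\,11\,2_{2k+2}\,11,\qquad\gamma_k=\dots\omega_k\omega_k\omega_k\overline2,\qquad m_k=m(\gamma_k).$$

\begin{theorem}[Lima--Matheus--Moreira--Vieira]\label{t.A}
The sequence $(m_k)$ is strictly decreasing and tends to $3$. The numbers $m_1,m_2,m_3,m_4$ are in $M\setminus L$, and no two of them lie in the same connected component of $\mathbb R\setminus L$.
\end{theorem}

\begin{remark}
The same proof gives $m_5\in M\setminus L$, the first case left open in \cite{LMMV}: see Remark \ref{r.five}.
\end{remark}

\subsection{Why is no search needed?}

As in \cite{Fr68}, \cite{Fl77}, \cite{MM} and \cite{LMMV}, the proof has two parts. \emph{Local uniqueness} identifies the central digits of a word with Markov value near $m_k$. \emph{Self-replication} extends them periodically to the left.

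In the arXiv version of \cite{LMMV}, local uniqueness is proved separately for each $k\le4$ by listing extensions of strings. This takes dozens of numerical lemmas, with up to nineteen decimal places. Here we write $m(\theta)-3=y-x$ and consider the rational number $r\in(x,y)$ at which the continued fractions of $x$ and $y$ separate. Its denominator is determined by $m(\theta)$ up to a small factor. The new point is that \eqref{e.form} forces $r$ to be one of the worst approximable rationals. Only one unwanted fraction, $144/377$, meets both conditions, and it is easily discarded.

The worst approximable rationals were classified by Flahive \cite{Fl78} and Springborn \cite{Sp}. We use Springborn's description and include an elementary proof of the implication we need. The intervals in that proof are the ones familiar from McShane's identity \cite{Mc}.

For self-replication, we use the M\"obius coordinate that linearizes $z\mapsto1/(2+z)$. A single distortion estimate, valid for all $k$, then replaces the comparisons of continuants in \cite{LMMV}. No result of that paper is assumed.

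\subsection{Organization of the paper}

Section \ref{s.prelim} introduces the coordinate and locates $m_k$. Sections \ref{s.rep} and \ref{s.uniq} treat self-replication and local uniqueness, and Section \ref{s.proof} deduces Theorem \ref{t.A}.

\section{Preliminaries}\label{s.prelim}

\subsection{Prohibited strings}

The classical identity $[0;11X]+[0;2X]=1$, which underlies the study of the spectra near $3$ (cf.\ \cite{CF}, \cite{ELMMV}), gives
\begin{equation}\label{e.cut}
\lambda(X^T11\,2^*Y)=3+[0;Y]-[0;2X].
\end{equation}
We call the strings $121$, $212$, $21112$, $111222$ and $222111$ \emph{prohibited}. These short exclusions are also the starting point of \cite{LMMV}.

\begin{lemma}\label{l.prohibited}
If $m(\theta)<3.009$, then $\theta$ contains no prohibited string. If $m(\theta)\le3.003$, then $\theta$ does not contain $12221$ either.
\end{lemma}

\begin{proof}
By \eqref{e.table}, we have $\lambda>2+2\cdot0.577$ at $12^*1$ and $\lambda>2+0.702+0.366$ at $2^*12$. With $212$ excluded, \eqref{e.cut} gives $\lambda-3>0.379-0.370$ at $21112^*$ and $\lambda-3>0.412-0.388$ at $1112^*22$. Finally, $12221$ must now extend to $22112^*2211$, where $\lambda-3>\frac1{2.388}-\frac1{2.412}>0.003$.
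\end{proof}

Note that $\lambda<3$ at $1^*$ and at $22^*2$. So in a word without prohibited strings, every position with $\lambda>3$ has the form $112^*2$, up to transposition.

\subsection{A linearizing coordinate}

Fix $k\geq1$. Put $B_e=2_{2k+e}11$, so that $\omega_k=B_0B_1B_2$, and set
$$\tau=3-2\sqrt2=0.17157\dots,\qquad\delta=\tau^{2k+1}<0.00506,$$
$$c=\tfrac{2\sqrt2}3\delta,\qquad\mu=\tfrac89\delta,\qquad\eta=2c\mu^5\tau^5.$$
For $z=[0;Z]$, define
$$v(Z)=\frac3\delta\cdot\frac{z+1-\sqrt2}{z+1+\sqrt2},\qquad G(v)=\frac v{1-\delta v/3},\qquad H(v)=\frac{1+\delta v}{1+\delta v/9}.$$
The number $v(Z)$ increases with $z$, and $G$ and $H$ are increasing. Substituting $[0;2Z]=\frac1{2+z}$ and $[0;11Z]=\frac{1+z}{2+z}$, we obtain
\begin{equation}\label{e.coord}
\begin{gathered}
{}[0;Z]=\sqrt2-1+cG(v(Z)),\qquad v(2Z)=-\tau v(Z),\\
v(B_eZ)=(-\tau)^eH(v(Z)),\qquad H(v(Z))=3\,\frac{2z+2-\sqrt2}{2z+2+\sqrt2}.
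\end{gathered}
\end{equation}

Suppose that $e>-2k$ and that $B_eZ$ has no prohibited string. Then $Z$ begins with $22$ or $11$, and it begins with $22$ if $e\geq1$. By \eqref{e.table},
\begin{equation}\label{e.H}
0.997<H(v(Z))<1.19,\qquad\text{and }H(v(Z))<1.009\text{ if }Z=22\dots
\end{equation}
We say that a sequence without prohibited strings has \emph{type} $e\in\{0,1,2\}$ if it begins with $B_e$, and \emph{type} $3$ if it begins with $2_{2k+3}$. Thus it has a type exactly when it begins with $2_{2k}$. By \eqref{e.coord} and \eqref{e.H}, the type confines $v$ to an interval:
\begin{equation}\label{e.types}
\begin{array}{c|cccc}
\text{type}&0&1&2&3\\\hline
v&(0.997,\,1.19)&(-0.174,\,-0.171)&(0.029,\,0.030)&(-0.006,\,0.001)
\end{array}
\end{equation}
In particular, any two such values differ by less than $1.37$.

\begin{lemma}\label{l.tails}
Let $m(\theta)<3+1.12\delta$. If $\theta$ or $\theta^T$ ends with $2_{2k}11Z$, then $Z$ has a type or $v(Z)>30$. If it ends with $2_{2k+1}11Z$, then $Z$ has a type.
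\end{lemma}

\begin{proof}
By Lemma \ref{l.prohibited}, $\theta$ has no prohibited string. By \eqref{e.cut} and \eqref{e.coord}, each decomposition $X^T112Y$ of $\theta$ or $\theta^T$ satisfies
\begin{equation}\label{e.cutv}
G(v(Y))-G(-\tau v(X))<1.2.
\end{equation}
Suppose that $Z$ has no type. If $Z$ begins with $1$, then $v(Z)>0.16/\delta>30$. Otherwise $Z$ begins with some $B_e$, $e<0$, so $v(Z)<-5$ or $v(Z)>30$ by \eqref{e.H}.

If $v(Z)<-5$, write $Z=2Y$. Then $v(Y)>29$ and the corresponding $X$ has a type, contradicting \eqref{e.cutv}. If $v(Z)>30$ and $Z$ follows $2_{2k+1}11$, transpose the word and take $X=Z$. Then $-\tau v(X)<-5$ and $Y$ has a type, which again contradicts \eqref{e.cutv}.
\end{proof}

On the interval $I=[-0.2,1.5]$, the derivatives $H'(v)=\mu(1+\delta v/9)^{-2}$ and $G'(v)=(1-\delta v/3)^{-2}$ satisfy
\begin{equation}\label{e.deriv}
0.9983<H'/\mu<1.0003,\qquad0.999<G'<1.006.
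\end{equation}

\begin{lemma}\label{l.dist}
Let $W=B_{e_1}\cdots B_{e_j}$ with $j\le5$ and all $e_i\geq0$, and put $e=\sum e_i$. If $Z$ and $Z'$ have types, then for some $\kappa\in(0.99,1.01)$,
$$[0;WZ]-[0;WZ']=\kappa\,c\mu^j(-\tau)^e\big(v(Z)-v(Z')\big).$$
\end{lemma}

\begin{proof}
Each map $(-\tau)^{e_i}H$ sends $I$ into $I$. The claim follows from \eqref{e.coord}, \eqref{e.deriv} and the mean value theorem.
\end{proof}

\subsection{The Markov values of $\overline{\omega_k}$ and $\gamma_k$}

Let $\ell_k=m(\overline{\omega_k})\in L$.

\begin{definition}
A position of $\theta$ is \emph{critical}, with \emph{left tail} $X$ and \emph{right tail} $Y$, if around it
$$\theta=X^T\,11\,2_{2k}\,11\,2^*2_{2k}\,11\,Y.$$
The word $\theta$ is \emph{$k$-admissible} if $\ell_k<\lambda_0(\theta)=m(\theta)<\ell_k+\eta$.
\end{definition}

By \eqref{e.cut}, a critical position has $\lambda=3+[0;B_0Y]-[0;B_1X]$. In $\overline{\omega_k}$, the tails are
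$$X_k=\overline{B_2B_1B_0},\qquad Y_k=\overline{B_2B_0B_1}.$$

\begin{lemma}\label{l.values}
We have $\ell_k=3+[0;B_0Y_k]-[0;B_1X_k]$ and
$$3+1.1\delta<\ell_k<m_k<\ell_k+\eta<3+1.12\delta.$$
\end{lemma}

\begin{proof}
Consider a position $112^*2$ in $\overline{\omega_k}$, in $\gamma_k$, or in their transposes. It starts a run of $2k+e$ twos, and the previous run has $2k+f$ twos, where $e\neq f$ belong to $\{0,1,2,\infty\}$. By \eqref{e.cut}--\eqref{e.H}, with $(-\tau)^\infty=0$,
$$(\lambda-3)/c=G\big((-\tau)^{e-1}h\big)-G\big((-\tau)^{f+1}h'\big),\qquad h,h'\in(0.997,1.009).$$
This is less than $0.18$ if $e\neq1$, and less than $1.02$ if $e=1$ and $f\geq2$. It lies in $(1.167,1.185)$ if $(e,f)=(1,0)$, that is, at the critical positions of $\overline{\omega_k}$ and $\gamma_k$. So only these positions matter, which gives the formula for $\ell_k$ and the two outer inequalities.

The critical positions of $\gamma_k$ have left tail $X_k$ and right tails $(B_2B_0B_1)^jB_2\overline2$, $j\geq0$. Prefixing $B_2B_0B_1$ is a decreasing contraction with fixed point $[0;Y_k]$, and $[0;B_2\overline2]<[0;Y_k]$. Hence $\lambda$ is largest for $j=1$. Lemma \ref{l.dist} with $W=B_0B_2B_0B_1B_2$ now gives
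$$m_k-\ell_k=\kappa\,c\mu^5(-\tau)^5\big(v(\overline2)-v(B_0B_1Y_k)\big).$$
Since $v(\overline2)=0$, this number lies in $(0,\eta)$.
\end{proof}

\section{Replication mechanism}\label{s.rep}

In this section $k\geq1$ is arbitrary and $m(\theta)<\ell_k+\eta$, so Lemma \ref{l.tails} applies. Let $X,Y$ be the tails of any critical position of $\theta$. At this position
\begin{equation}\label{e.D}
\lambda-\ell_k=D^-(X)+D^+(Y)<\eta,
\end{equation}
where
$$D^-(X)=[0;B_1X_k]-[0;B_1X],\qquad D^+(Y)=[0;B_0Y]-[0;B_0Y_k].$$
We first determine the beginnings of the tails. We then show that the next few blocks can only deviate from $X_k$ and $Y_k$ by increasing $\lambda$.

\subsection{The first blocks of the tails}

\begin{lemma}\label{l.first}
\begin{itemize}
\item[(i)] Both tails have types, and $Y$ is not of type $0$. If $X$ has type $0$, then $Y$ has type $1$.
\item[(ii)] If $\lambda>\ell_k$, then $X$ begins with $B_2$ and $Y$ begins with $B_2B_0$.
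\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l.tails}, $Y$ has a type, and $X$ has a type or $v(X)>30$. Put
$$s=v(Y)-v(Y_k),\qquad t=\min\{v(X),1.5\}-v(X_k).$$
Apply the mean value theorem on $I$ to the increasing functions $G\circ H$ and $-G\circ(-\tau H)$. By \eqref{e.deriv},
$$\lambda-\ell_k\geq C(s+\sigma t),\qquad\text{where }C>0.99c\mu\text{ and }0.17<\sigma<0.172,$$
with equality if $X$ has a type. The upper bound for $\sigma$ uses $G'(-\tau H)<1<G'(H)$. From \eqref{e.D} we get $s+\sigma t<0.001$.

Both $X_k$ and $Y_k$ have type $2$. So, according to the type of the corresponding tail, each of $s$ and $t$ lies in the following interval:
$$\begin{array}{cccc}
0&1&2&3\\\hline
(0.96,\,1.161)&(-0.204,\,-0.2)&(-0.001,\,0.001)&(-0.036,\,-0.028)
\end{array}$$
If $X$ has no type, then $t>1.47$. The inequality $s+\sigma t<0.001$ therefore fails if $X$ has no type, if $Y$ has type $0$, or if $X$ has type $0$ and $Y$ has type $2$ or $3$. This proves (i).

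Now let $\lambda>\ell_k$, so that $s+\sigma t>0$. If $X$ had type $0$, then $s+\sigma t<-0.2+0.172\cdot1.161<0$. Hence $s,t<0.001$, and then neither of them can be below $-0.028$. So $X=B_2X'$ and $Y=B_2Y'$, where $X'$ and $Y'$ have types by Lemma \ref{l.tails}. If $Y'$ were not of type $0$, Lemma \ref{l.dist} would give
$$D^-(X)+D^+(Y)<c\mu^2\tau^2(1.01\cdot1.37\,\tau-0.99\cdot0.96)<0.$$
This proves (ii).
\end{proof}

\subsection{Extensions to the right and to the left}

\begin{lemma}\label{l.right}
If $Y$ begins with $B_2B_0$, then $D^+(Y)>-\eta$.
\end{lemma}

\begin{proof}
Write $Y=B_2B_0Z$. If $Z$ is not of type $1$, then $v(Z)>v(B_1Y_k)$ by Lemma \ref{l.tails} and \eqref{e.types}. As $|B_0B_2B_0|$ is even, $D^+(Y)>0$.

If $Z=B_1Z'$, then $Z'$ is the right tail of another critical position. By Lemma \ref{l.first}(i), it has type $1$, $2$ or $3$. For types $1$ and $3$ we have $v(Z')<v(Y_k)$, and $D^+(Y)>0$ because $|B_0B_2B_0B_1|$ is odd. For type $2$, Lemmas \ref{l.tails} and \ref{l.dist} with $W=B_0B_2B_0B_1B_2$ give $|D^+(Y)|<1.01\cdot1.37\,c\mu^5\tau^5<\eta$.
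\end{proof}

\begin{lemma}\label{l.left}
If $X$ begins with $B_2$ but not with $B_2B_1B_0B_2$, then $D^-(X)>2\eta$.
\end{lemma}

\begin{proof}
Write $B_1X=WZ$ and $B_1X_k=WZ'$, where $W$ consists of their common initial blocks. With $j,e$ as in Lemma \ref{l.dist}, the possibilities are:
$$\begin{array}{l|c|c|c}
W&(j,e)&\text{type of }Z'&\text{type of }Z\\\hline
B_1B_2&(2,3)&1&0,2,3\\
B_1B_2B_1&(3,4)&0&1,2,3\\
B_1B_2B_1B_0&(4,4)&2&1,3
\end{array}$$
In the first two rows, $Z$ has a type by Lemma \ref{l.tails}. In the last row, $Z$ is the left tail of a critical position whose right tail $B_2B_0B_1Y$ has type $2$, so Lemma \ref{l.first}(i) applies.

In each row $(-1)^e(v(Z')-v(Z))>0.028$ by \eqref{e.types}. Lemma \ref{l.dist} gives $D^-(X)>0.027\,c\mu^4\tau^4>2\eta$.
\end{proof}

\subsection{Replication lemma}

\begin{lemma}[Replication]\label{l.rep}
If the position $0$ of a $k$-admissible word is critical, then its left tail is $X_k$.
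\end{lemma}

\begin{proof}
Call a critical position \emph{good} if $X$ begins with $B_2$ and $Y$ begins with $B_2B_0$. The position $0$ is good by Lemma \ref{l.first}(ii). At a good position, \eqref{e.D} and Lemmas \ref{l.right} and \ref{l.left} force $X$ to begin with $B_2B_1B_0B_2$. So the position $|\omega_k|$ steps to the left is also good, and the lemma follows by induction.
\end{proof}

\section{Local uniqueness}\label{s.uniq}

Let $\theta$ be $k$-admissible and put $\eps=m(\theta)-3$. By Lemma \ref{l.values},
\begin{equation}\label{e.eps}
1.1\delta<\eps<1.12\delta.
\end{equation}
After a transposition if necessary, $\theta=X^T11\,2^*Y$, where the asterisk is at position $0$ and $Y$ begins with $2$. (Here $X$ and $Y$ no longer denote tails of a critical position.) Put $x=[0;2X]$ and $y=[0;Y]$, so that $y-x=\eps$ by \eqref{e.cut}.

Let $w$ be the longest common prefix of $2X$ and $Y$. It begins with $2$, and $|w|\geq2$ because $\eps<0.412-0.388$. The two sequences are $w2U$ and $w1V$ in some order. Once their first digit is deleted, both occur in $\theta$ or $\theta^T$, and so they have no prohibited string. Let
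$$r=[0;w,2]\in(x,y)\subset(0,\tfrac12),$$
and let $q$ be the denominator of $r$. Our aim is to show that $w=2_{2k}$.

\subsection{The size of $q$}

\begin{lemma}\label{l.size}
We have $q^2\eps\in(0.6,\,0.89)\cup(1.04,\,1.15)$.
\end{lemma}

\begin{proof}
By \eqref{e.diff}, $q^2\eps=\alpha+\beta$, where
$$\alpha=\frac1{[0;U]^{-1}+\rho},\qquad\beta=\frac1{(1-[0;V])^{-1}-\rho},\qquad\rho=[0;2w^T]\in(0.366,0.423).$$
Since $212$ and $121$ are prohibited, $U$ does not begin with $12$ and $V$ does not begin with $21$. In the other cases, \eqref{e.table} gives
\begin{equation}\label{e.ab}
\begin{array}{c|c@{\qquad}c|c}
U&\alpha&V&\beta\\\hline
2\dots&(0.31,\,0.367)&12\dots&(0.29,\,0.341)\\
11\dots&(0.46,\,0.52)&11\dots&(0.42,\,0.52)\\
&&22\dots&(0.73,\,0.783)
\end{array}
\end{equation}
The lemma follows by addition, once we show that $U=11\dots$ implies $V=12\dots$.

Let $U=11\dots$. Then $w$ ends with $2$, since $121$ is prohibited, and $V\neq22\dots$, since $212$ is prohibited. Suppose that $V=11\dots$, so that $0.88<q^2\eps<1.04$. If $|w|\le3$, then $w$ is $22$ or $222$ and $q$ is $12$ or $29$. This is impossible: by \eqref{e.eps}, $12^2\eps<0.82$, while $29^2\eps$ is above $4$ for $k=1$ and below $0.2$ for $k\geq2$.

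So $|w|\geq4$, whence $q\geq21$ and $\eps<1.04/21^2<0.003$. As $w$ is followed by $111$ in $w1V$, it must end with $122$. Then $w2U$ produces an occurrence of $12221$ in $\theta$, contrary to Lemma \ref{l.prohibited}.
\end{proof}

\subsection{The number $r$ is worst approximable}

We call a rational number $r$ \emph{worst approximable} if $|r-r'|\geq1/(3q'^2)$ for every fraction $r'=p'/q'\neq r$.

\begin{lemma}\label{l.worst}
The number $r=[0;w,2]$ is worst approximable.
\end{lemma}

\begin{proof}
In \eqref{e.form} we have $\xi=2+y$ and $\xi'=1-x$, and the infimum is $1$. Evaluating the form at $(p'-q',q')$ and $(p'+2q',q')$ gives
\begin{equation}\label{e.two}
|r'-x|\,|3+y-r'|\geq q'^{-2},\qquad|r'-y|\,|3+r'-x|\geq q'^{-2}.
\end{equation}
By Lemma \ref{l.size}, $q(q+1)\eps<3$.

Suppose that $d=|r-r'|$ satisfies $0<d<1/(3q'^2)$. Then $N=qq'd$ is a positive integer and $3Nq'\le q-1$. It follows that
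$$d\geq\frac1{qq'}>\frac3{q^2}>\eps\qquad\text{and}\qquad\frac1{q'^2}=3d\,\frac q{3Nq'}>3d\Big(1+\frac1q\Big).$$
In particular $r'\notin[x,y]$. The inequalities \eqref{e.two} are exchanged by $(x,y,r')\mapsto(-y,-x,-r')$, so we may assume that $r'>y$. With $u=r-x$, they give
$$3(d+u)>3d(1+1/q),\qquad d(3+d+u)>3d(1+1/q).$$
Thus $qu>d$ and $d+u>3/q$. Hence $q(q+1)u>3$, which contradicts $u<\eps$.
\end{proof}

\subsection{Markov fractions and their companions}

We construct the fractions of \cite{Sp} in $[0,\frac12]$. Call two reduced fractions $f<f'$ with coprime denominators $a,b$ a \emph{Markov pair} if, for an integer $n\le\max\{a,b\}$,
$$f'-f=\frac n{ab},\qquad a^2+b^2+n^2=3abn.$$
Put $n'=3ab-n=(a^2+b^2)/n>\max\{a,b\}$ and
$$f''=f+\frac b{an'}=f'-\frac a{bn'}.$$
The integer $n'$ divides $a^2+b^2$, so it is coprime to $ab$. The number $n'f''$ lies in $\frac1a\mathbb Z\cap\frac1b\mathbb Z=\mathbb Z$, and it is coprime to $n'$ because $a(n'f'')-n'(af)=b$. So $f''$ has denominator $n'$. Since $a^2+b^2+n'^2=3abn'$, both $(f,f'')$ and $(f'',f')$ are Markov pairs. The \emph{Markov fractions} are the endpoints obtained from $(\frac01,\frac12)$ by repeating this subdivision. Their denominators are the Markov numbers.

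For a Markov fraction $f=p/a$, set $u_0=0$, $u_1=1$ and $u_{j+1}=3au_j-u_{j-1}$, and put
$$f_j^\pm=f\pm\frac{u_{j-1}}{au_j}\qquad(j\geq1).$$
Thus $f_1^\pm=f$. The terms with $j\geq2$ are the \emph{companions} of $f$. By induction,
\begin{equation}\label{e.u}
u_j^2-u_{j-1}u_{j+1}=u_j^2+u_{j+1}^2-3au_ju_{j+1}=1.
\end{equation}
The numerator $pu_j\pm u_{j-1}$ is coprime to $u_j$ and congruent to $\pm p$ or $\pm1$ modulo $a$. So $f_j^\pm$ has denominator $au_j$.

\begin{lemma}[Flahive, Springborn]\label{l.class}
A worst approximable $r\in(0,\frac12)$ is a Markov fraction or a companion.
\end{lemma}

\begin{proof}
Suppose that $r$, of denominator $q$, is not a Markov fraction. Subdivision then gives an infinite nested sequence of Markov pairs around $r$. The length $t\le\frac12$ of such a pair satisfies $t(3-t)=a^{-2}+b^{-2}$. Hence
$$\frac1{q\min\{a,b\}}<t<\frac1{\min\{a,b\}^2},$$
so $\min\{a,b\}<q$. The new denominators tend to infinity, so one endpoint is eventually constant. Call it $f$, and let $a$ be its denominator.

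The lengths $t$ converge to the smaller root $g$ of $g(3-g)=a^{-2}$. This root is irrational, so $|r-f|<g$. The numbers $u_{j-1}/(au_j)$ increase from $0$ to $g$. Therefore $r$ lies in the closed interval between $f_j^\pm$ and $f_{j+1}^\pm$, for some $j$ and some sign. By \eqref{e.u}, the length of this interval is
$$\frac1{au_ju_{j+1}}<\frac1{3(au_j)^2}+\frac1{3(au_{j+1})^2}.$$
As $r$ is worst approximable, it must be one of the endpoints.
\end{proof}

\subsection{Local uniqueness for $k\le4$}

\begin{lemma}[Local uniqueness]\label{l.uniq}
For $1\le k\le4$, the position $0$ of a $k$-admissible word is critical, up to transposition.
\end{lemma}

\begin{proof}
Since $\delta^{-1/2}=(1+\sqrt2)^{2k+1}$, Lemma \ref{l.size} and \eqref{e.eps} give
\begin{equation}\label{e.window}
\frac q{(1+\sqrt2)^{2k+1}}\in(0.73,\,0.9)\cup(0.96,\,1.025).
\end{equation}
In particular $q\le2855$. The Markov numbers up to this bound are
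$$1,\ 2,\ 5,\ 13,\ 29,\ 34,\ 89,\ 169,\ 194,\ 233,\ 433,\ 610,\ 985,\ 1325,\ 1597,$$
and the denominators $au_j$ of companions are
\begin{gather*}
3,8,21,55,144,377,987,2584\ \ (a=1),\qquad12,70,408,2378\ \ (a=2),\\
75,1120\ \ (a=5),\qquad507\ \ (a=13),\qquad2523\ \ (a=29).
\end{gather*}
Lemmas \ref{l.worst} and \ref{l.class} thus leave the following possibilities:
$$\begin{array}{c|c|c}
k&\text{range of }q\text{ given by \eqref{e.window}}&r\\\hline
1&[11,12]\cup\{14\}&5/12\\
2&[60,73]\cup[79,84]&29/70\\
3&[349,430]\cup[459,489]&169/408\ \text{ or }\ 144/377\\
4&[2034,2507]\cup[2675,2855]&985/2378
\end{array}$$

Suppose that $r=144/377=[0;2,1_9,2]$. Then $0.684<q^2\eps<0.7$ by \eqref{e.eps}, so \eqref{e.ab} forces $U=2\dots$ and $V=12\dots$. As $w$ ends with $111$ and the strings $111222$ and $212$ are prohibited, $U=211\dots$. By \eqref{e.table}, $\alpha<(0.388^{-1}+0.366)^{-1}<0.34$. This gives $q^2\eps<0.681$, a contradiction.

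In the remaining cases $r=[0;2_{2k+1}]$, so $w=2_{2k}$, and $q^2\eps>0.79$ by \eqref{e.eps}. Since $|w|$ is even and $x<y$, we have $Y=2_{2k}1V$ and $X=2_{2k}U$. In $\theta$, the sequence $1V$ follows at least three twos, so $V=12\dots$. Then $\alpha>0.79-0.341$, so $U=11\dots$ by \eqref{e.ab}. Hence $\theta=\dots11\,2_{2k}\,11\,2^*2_{2k}\,11\dots$.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.proof}

By Lemma \ref{l.values}, we have $m_k\to3$ and
$$m_{k+1}<3+1.12\,\tau^{2k+3}<3+1.1\,\tau^{2k+1}<\ell_k<m_k.$$
So $(m_k)$ is strictly decreasing, and consecutive terms are separated by a point $\ell_k$ of $L$. It remains to show that $m_k\notin L$ for $k\le4$.

Suppose that a periodic word has its Markov value in $(\ell_k,\ell_k+\eta)$. After a shift, it is $k$-admissible. By Lemma \ref{l.uniq} we may assume that its position $0$ is critical, and by Lemma \ref{l.rep} its left tail is $X_k$. Being periodic, the word is $\overline{\omega_k}$. Its Markov value is then $\ell_k$, a contradiction.

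Hence the open interval $(\ell_k,\ell_k+\eta)$ is disjoint from $L$. It contains $m_k$ by Lemma \ref{l.values}, so $m_k\in M\setminus L$. \qed

\begin{remark}\label{r.five}
The restriction $k\le4$ was used only for the list in Lemma \ref{l.uniq}. For $k=5$, \eqref{e.window} gives $q\in[11854,14614]\cup[15589,16643]$. Between $2856$ and $16643$, the Markov numbers are
$$2897,\ 4181,\ 5741,\ 6466,\ 7561,\ 9077,\ 10946,\ 14701,$$
and the denominators of companions are $3468$ ($a=34$), $6765$ ($a=1$) and $13860$ ($a=2$). So $r=5741/13860=[0;2_{11}]$ and $q^2\eps>0.79$. The rest of the proof is unchanged, and $m_5\in M\setminus L$.
\end{remark}

\end{document}
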